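\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Sol}{\mathcal{U}}
\newcommand{\pa}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title[Macroscopic analyticity for the Boltzmann equation]{Analyticity of the Macroscopic Fields of the Boltzmann Equation With Angular Cutoff for Discontinuous Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
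We study the Boltzmann equation with angular cutoff in $\R^3$, for hard spheres and all potentials $-3<\gamma\le1$. The initial datum is analytic in velocity and only measurable in space, as is a local Maxwellian with discontinuous fields. We prove that every velocity moment of a solution with a Gaussian upper bound is real analytic in $(t,x)$ for $t>0$, with radius proportional to $t$. No smallness is assumed and vacuum is allowed. This improves the continuity of the macroscopic fields found by Huang and Wang. We also show that $m$ velocity derivatives of the datum give $m$ derivatives of the moments and no more, that the solution of the Riemann problem is analytic off one hypersurface, and that a solution is determined by its values in any small region at one positive time. The proof combines the Galilean and scaling symmetries with the holomorphic dependence of large solutions on their data.
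\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under the angular cutoff assumption, the Boltzmann equation does not smooth the distribution function. A jump of the initial datum travels along the free trajectories and never disappears. The macroscopic fields behave better: Huang and Wang \cite{HW} showed, for a class of discontinuous data, that the density, momentum and energy are continuous at all positive times. This leaves the question of how smooth the fields really are. To our knowledge, even their differentiability has not been established for local Maxwellian data with bounded measurable fields. In this paper we answer the question. For such data the fields become real analytic in time and space at once, and they stay analytic as long as the solution keeps a Gaussian upper bound.

\subsection{Equations}
The density $f(t,x,v)$ of particles with position $x\in\R^3$ and velocity $v\in\R^3$ solves
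\begin{equation}\label{B}
\pa_tf+v\cdot\nabla_xf=Q(f,f),\qquad f(0,x,v)=f_0(x,v).
\end{equation}
We impose no decay in $x$, so periodic solutions are included. The collision operator is $Q=Q^+-Q^-$, where
\begin{align*}
Q^+(g,h)(v)&=\int_{\R^3}\int_{\Sp}B(v-v_*,\sigma)\,g(v_*')h(v')\,d\sigma dv_*,\\
Q^-(g,h)(v)&=\nu[g](v)\,h(v),\qquad \nu[g](v)=\int_{\R^3}\int_{\Sp}B(v-v_*,\sigma)\,g(v_*)\,d\sigma dv_*,
\end{align*}
and
\begin{equation}\label{rule}
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad v_*'=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma .
\end{equation}
In particular $v'+v_*'=v+v_*$ and $|v'|^2+|v_*'|^2=|v|^2+|v_*|^2$. For a polynomial $\varphi$, the corresponding moment is
\[
\rho_\varphi(t,x)=\int_{\R^3}f(t,x,v)\varphi(v)\,dv .
\]
The density is $\rho=\rho_1$. The bulk velocity, temperature, stress tensor and heat flux are rational functions of the moments, with powers of $\rho$ as denominators.

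\subsection{Collision Kernel}
Throughout the paper,
\begin{equation}\label{kernel}
B(z,\sigma)=|z|^\gamma\, b\Big(\frac{z}{|z|}\cdot\sigma\Big),\qquad -3<\gamma\le1,\qquad b\ge0,\qquad b_0:=\int_{\Sp}b(e_1\cdot\sigma)\,d\sigma<\infty .
\end{equation}
Hard spheres correspond to $\gamma=1$ and constant $b$. The function $b$ need not be continuous.

For kernels without cutoff, the distribution function itself is smoothed; see \cite{AMUXY} for $C^\infty$ regularity and \cite{CLX} for analytic and Gevrey regularity. With cutoff, Boudin and Desvillettes \cite{BD} proved that solutions near vacuum carry the singularities of the datum along free transport, up to terms with a small amount of Sobolev regularity. Duan, Li and Yang \cite{DLY} and Gualdani, Mischler and Mouhot \cite{GMM} obtained decompositions of this kind near equilibrium. Kim \cite{Kim} showed that discontinuities can also be created at a non-convex wall.

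For the moments, the averaging lemma of Golse, Lions, Perthame and Sentis \cite{GLPS} gives half a derivative in $L^2$. It cannot simply be iterated, because $Q(f,f)$ is as rough as $f$. For the linearized equation, the mixture lemma of Liu and Yu \cite{LY} converts velocity regularity into spatial regularity for the terms of the collision expansion of high enough order; see \cite{LWW} for a recent version. For the nonlinear equation, the closest result is the continuity theorem \cite{HW} recalled above. As observed there, it has no analogue for the compressible Navier--Stokes equations, where a discontinuity of the density persists.

\subsection{Reformulation}
Set
\[
(Sf_0)(t,x,v)=f_0(x-tv,v),\qquad N(g,h)(t,x,v)=\int_0^tQ(g,h)(s,x-(t-s)v,v)\,ds .
\]
We always understand \eqref{B} in the mild form
\begin{equation}\label{mild}
f=Sf_0+N(f,f)\quad\text{a.e.}
\end{equation}
With the notation $h^\sharp(t,y,v)=h(t,y+tv,v)$, this reads
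\begin{equation}\label{sharp}
f^\sharp(t)=f_0+\int_0^tQ(f,f)^\sharp(s)\,ds .
\end{equation}
For $t>0$ we label a particle at $x$ by the point $y=x-tv$ instead of its velocity, and we define
\begin{equation}\label{G}
G(t,x,y)=f\Big(t,x,\frac{x-y}{t}\Big).
\end{equation}
Then
\begin{equation}\label{moment}
\rho_\varphi(t,x)=\int_{\R^3}G(t,x,y)\,t^{-3}\varphi\Big(\frac{x-y}{t}\Big)\,dy .
\end{equation}
The derivatives $t\nabla_xG$ and $t\pa_tG$ correspond to $(t\nabla_x+\nabla_v)f$ and $(t\pa_t-v\cdot\nabla_v)f$. We will see that all the roughness of the solution lies in the variable $y$.

\subsection{Notations}
We write $\jap v=(1+|v|^2)^{1/2}$. For $k=(j,\alpha)\in\mathbb N\times\mathbb N^3$ we put $\pa^k=\pa_t^j\pa_x^\alpha$, $|k|=j+|\alpha|$ and $k!=j!\,\alpha!$. Constants denoted by $C$ may change from one formula to the next, and they never depend on $k$.

For $\beta>0$, let $L^\infty_\beta$ and $X^T_\beta$ be the spaces of complex measurable functions on $\R^6$ and on $(0,T)\times\R^6$ with finite norms
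\[
\|h\|_\beta=\esssup_{x,v}e^{\beta|v|^2}|h(x,v)|,\qquad \|h\|_{X^T_\beta}=\esssup_{t,x,v}e^{\beta|v|^2}|h(t,x,v)| .
\]
The map $(v,v_*,\sigma)\mapsto(v',v_*',\frac{v-v_*}{|v-v_*|})$ preserves measure, so $Q$ is well defined on functions given almost everywhere.

A \emph{solution on $[0,T]$} is a function that satisfies \eqref{mild} and belongs to $X^T_\beta$ for some $\beta>0$. By \eqref{sharp} and Lemma \ref{LemQ}, the map $t\mapsto f^\sharp(t)$ is Lipschitz with values in $L^\infty_{\beta'}$ for $\beta'<\beta$. Thus $f(t)$ is defined for every $t\in[0,T]$, and $\|f(t)\|_\beta\le\|f\|_{X^T_\beta}$. The solutions in our main results are real valued. Complex ones occur in the proofs.

We use two hypotheses on the datum, with constants $M,\beta,r>0$ and an integer $m\ge0$. Neither involves any regularity in $x$.

\smallskip
\noindent$(A)$\quad $f_0$ extends to a measurable function on $\R^3\times\Omega_r$, holomorphic in the second variable, where $\Omega_r=\{w\in\C^3:|\im w|<r\jap{\re w}\}$, and
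\[
|f_0(x,w)|\le Me^{-\beta|\re w|^2}\quad\text{on }\R^3\times\Omega_r .
\]

\noindent$(B_m)$\quad $\|\pa_v^\alpha f_0\|_\beta\le M$ for all $|\alpha|\le m$.

\smallskip
The basic example is a local Maxwellian
\begin{equation}\label{Max}
f_0(x,v)=\frac{\rho_0(x)}{(2\pi\theta_0(x))^{3/2}}\exp\Big(-\frac{|v-u_0(x)|^2}{2\theta_0(x)}\Big),
\end{equation}
with measurable fields such that $\rho_0\ge0$, $\theta_0>0$, and $\rho_0,u_0,\theta_0,1/\theta_0$ are bounded. It satisfies $(A)$ with $r=1/2$ and suitable $M,\beta$, because on $\Omega_{1/2}$
\[
\re\sum_i(w_i-u_{0,i})^2=|\re w-u_0|^2-|\im w|^2\ge\tfrac14|\re w|^2-|u_0|^2-\tfrac14 .
\]

\subsection{Main results}

\begin{Thm}\label{main}
Assume \eqref{kernel}, and let $0<\beta'<\beta$ and $0<T<\infty$. In $(1)$ and $(2)$, let $f$ be a solution on $[0,T]$ with $\|f\|_{X^T_\beta}\le M$.

\smallskip\noindent
$(1)$ Suppose that $f_0$ satisfies $(A)$. After a modification on a null set, $G(\cdot,\cdot,y)$ is real analytic on $(0,T)\times\R^3$ for every $y$, and for all $k$,
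\begin{equation}\label{estG}
|\pa^kG(t,x,y)|\le C^{|k|+1}k!\,t^{-|k|}\exp\Big(-\beta'\frac{|x-y|^2}{t^2}\Big).
\end{equation}
Every moment $\rho_\varphi$ is real analytic on $(0,T)\times\R^3$, and
\begin{equation}\label{estM}
|\pa^k\rho_\varphi(t,x)|\le C_\varphi C^{|k|}k!\,t^{-|k|}.
\end{equation}
Here $C$ depends only on $B,T,M,\beta,\beta',r$, and $C_\varphi$ depends also on $\varphi$. If $f\ge0$ and $f_0$ is a nonzero datum of the form \eqref{Max}, then $\rho>0$ on $(0,T)\times\R^3$, so the bulk velocity and the temperature are real analytic as well.

\smallskip\noindent
$(2)$ Suppose that $f_0$ satisfies $(B_m)$ with $m\ge1$. Then \eqref{estG} and \eqref{estM} hold almost everywhere for the distributional derivatives of order $|k|\le m$, with constants depending on $m$ instead of $r$.

\smallskip\noindent
$(3)$ Let $-2<\gamma\le1$. There is $\epsilon_0=\epsilon_0(B,\beta,r)>0$ with the following property. If $(A)$ holds with $\epsilon e^{-\beta|x|^2}$ in place of $M$, where $\epsilon\le\epsilon_0$, then the solution is global, and for all $t>0$, $x\in\R^3$ and all $k$,
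\begin{equation}\label{estV}
|\pa^k\rho_\varphi(t,x)|\le\epsilon\, C_\varphi C^{|k|}k!\,t^{-|k|}(1+t)^{-3}.
\end{equation}
\end{Thm}

Every datum in $L^\infty_\beta$ has a unique solution for a short time; see \cite{KS}, or the remark after Lemma \ref{LemS}. Parts (1) and (2) therefore apply unconditionally for a short time. They apply for all time to the global solutions with Gaussian bounds constructed near vacuum \cite{IS}, near a Maxwellian \cite{UY}, and with large amplitude \cite{DHWY}. We do not prove that an arbitrary large solution keeps a Gaussian bound, and the theorem says nothing about renormalized solutions without one.

The regularity of $G$ has consequences for the distribution function itself.

\begin{Coro}\label{CoroUC}
Let $f$ and $g$ be solutions on $[0,T]$ whose data satisfy $(A)$.

\smallskip\noindent
$(1)$ Suppose that $f(t_0)=g(t_0)$ a.e.\ on $E\times\R^3$, for some $t_0\in(0,T)$ and some $E\subset\R^3$ of positive measure. Then $f=g$ on $[0,T]\times\R^6$.

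\smallskip\noindent
$(2)$ Either the points $(t,x)$ at which $f(t,x,\cdot)$ is a Maxwellian or zero form a null set, or $Q(f,f)=0$ a.e.\ and $f=Sf_0$.
\end{Coro}

The next theorem describes the kinetic shock tube and shows that Theorem \ref{main} is sharp.

\begin{Thm}\label{opt}
Assume \eqref{kernel}.

\smallskip\noindent
$(1)$ Let $f_0(x,v)=f_\pm(v)$ for $\pm x_1>0$, where $f_+$ and $f_-$ satisfy $(A)$, and let $f$ be a solution on $[0,T]$. Then $f=f(t,x_1,v)$ is real analytic on $\{0<t<T,\ x_1\ne tv_1\}$. It has one-sided limits on $\{x_1=tv_1\}$, and
\begin{equation}\label{jump}
f(t,tv_1+0,v)-f(t,tv_1-0,v)=\big(f_+(v)-f_-(v)\big)\exp\Big(-\int_0^t\nu[f](s,sv_1,v)\,ds\Big).
\end{equation}
If $\int f_+\,dv\ne\int f_-\,dv$, then $\liminf_{t\to0}t^n\|\pa_{x_1}^n\rho(t)\|_{L^\infty}>0$ for every $n\ge1$.

\smallskip\noindent
$(2)$ Let $m\ge0$, $\beta>0$ and $t_0>0$. There are arbitrarily small data $f_0\ge0$ satisfying $(B_m)$, with solutions on $[0,t_0+1]$, such that $\rho(t_0,\cdot)\notin C^{m,\vartheta}(\R^3)$ for every $\vartheta\in(0,1]$.
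\end{Thm}

Thus $f$ stays discontinuous, the powers of $t$ in \eqref{estM} cannot be improved as $t\to0$, and some velocity regularity of the datum is necessary. Formula \eqref{jump} is a familiar consequence of Duhamel's formula; compare \cite{BD,Kim}. The new point in (1) is that there are no other singularities.

\smallskip
We now explain the main points of the proof. The equation cannot be differentiated in $x$ or in $v$ separately, since $f$ is rough in both. However, the vector fields $t\nabla_x+\nabla_v$ and $t\pa_t-v\cdot\nabla_v$ generate symmetries of the nonlinear equation, and at $t=0$ they contain only velocity derivatives. The first field is a standard tool in dispersive estimates for kinetic equations \cite{Luk}. It is used together with the variables \eqref{G}, and with velocity-analytic data, in Li's work \cite{Li} on the long-time behavior of the Landau equation.

Instead of commuting these fields with the equation, we apply the finite symmetries to the datum and let their parameters become complex. This adapts the parameter trick of Masuda \cite{Ma} and Angenent \cite{An} for parabolic equations. There the parameters enter the equation and are controlled by parabolic regularity. Here they enter only the datum. The collision integral is always taken over real velocities, so the singularity of $|z|^\gamma$ and the roughness of $b$ do no harm.

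It remains to solve the equation for all complex data near $f_0$ on the whole interval $[0,T]$. For hard potentials $Q$ loses a power of $v$, and the loss term gives no damping in vacuum. As in the local theory \cite{Uk}, we use a Gaussian weight that decreases in time. Combined with a large exponential factor in $t$, it controls the linearization at a large solution on any bounded interval.

\smallskip
Section \ref{Sec2} contains the estimates on the collision operator, the solution map and the symmetries. Theorem \ref{main} and Corollary \ref{CoroUC} are proved in Section \ref{Sec3}, and Theorem \ref{opt} in Section \ref{Sec4}.

\section{Preliminaries}\label{Sec2}

We begin with the standard pointwise bound on $Q^\pm$.

\begin{Lem}\label{LemQ}
Let $\beta_2>0$. There is $C=C(B,\beta_2)$ such that for all $\beta\ge\beta_2$,
\[
|Q^\pm(g,h)(x,v)|\le C\jap v e^{-\beta|v|^2}\|g\|_\beta\|h\|_\beta\quad\text{a.e.}
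\]
\end{Lem}

\begin{proof}
By conservation of energy, both $|g(v_*')h(v')|$ and $|g(v_*)h(v)|$ are at most
\[
\|g\|_\beta\|h\|_\beta\, e^{-\beta|v|^2}e^{-\beta_2|v_*|^2}.
\]
Moreover $\int|v-v_*|^\gamma e^{-\beta_2|v_*|^2}dv_*\le C\jap v$, since $-3<\gamma\le1$.
\end{proof}

Given $0<\beta_2<\beta_1$, $T<\infty$ and $\Lambda\ge1$, put
\[
\kappa=\frac{\beta_1-\beta_2}{T},\qquad \beta(t)=\beta_1-\kappa t,\qquad \tn h=\esssup_{0<t<T,\,x,v}e^{-\Lambda t+\beta(t)|v|^2}|h(t,x,v)| .
\]
Directly from the definition,
\begin{equation}\label{compare}
\tn{Sh_0}\le\|h_0\|_{\beta_1},\qquad e^{-\Lambda T}\|h\|_{X^T_{\beta_2}}\le\tn h\le\|h\|_{X^T_{\beta_1}} .
\end{equation}

\begin{Lem}\label{LemN}
There is $C=C(B,\beta_2)$ such that, with $\omega(\Lambda)=C\big(\Lambda^{-1}+(\kappa\Lambda)^{-1/2}\big)$,
\begin{align}
\tn{N(g,h)}+\tn{N(h,g)}&\le\omega(\Lambda)\|g\|_{X^T_{\beta_1}}\tn h,\label{N1}\\
\tn{N(g,h)}&\le\omega(\Lambda)e^{\Lambda T}\tn g\,\tn h .\label{N2}
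\end{align}
\end{Lem}

\begin{proof}
Let $A=\esssup_s\|g(s)\|_{\beta(s)}$. Then $A\le\|g\|_{X^T_{\beta_1}}$ and $A\le e^{\Lambda T}\tn g$. We apply Lemma \ref{LemQ} at time $s$ with the exponent $\beta(s)$ and obtain
\begin{align*}
|N(g,h)|+|N(h,g)|&\le CA\tn h\jap v\int_0^te^{\Lambda s-\beta(s)|v|^2}ds\\
&\le CA\tn h\frac{\jap v}{\Lambda+\kappa|v|^2}\,e^{\Lambda t-\beta(t)|v|^2}.
\end{align*}
Finally, $\jap v/(\Lambda+\kappa|v|^2)\le\Lambda^{-1}+\frac12(\kappa\Lambda)^{-1/2}$.
\end{proof}

\begin{Lem}\label{LemU}
If two complex solutions on $[0,T]$ agree at some $t_0\in[0,T]$, then they agree on $[0,T]$.
\end{Lem}

\begin{proof}
Both solutions $f,g$ lie in $X^T_{\beta_1}$ for some $\beta_1>0$. Take $\beta_2=\beta_1/2$. If $t_0=0$, then $h=f-g$ satisfies $h=N(f,h)+N(h,g)$. Since $\omega(\Lambda)\to0$ as $\Lambda\to\infty$, \eqref{N1} gives $\tn h\le\frac12\tn h$ for large $\Lambda$, so $h=0$. A translation in time treats the interval $[t_0,T]$. On $[0,t_0]$, observe that $f(t_0-t,x,-v)$ solves \eqref{B} with $-Q$ in place of $Q$. The estimates above do not depend on this sign.
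\end{proof}

\begin{Lem}\label{LemS}
Let $0<\beta_2<\beta_1$, and let $f$ be a solution on $[0,T]$ with $\|f\|_{X^T_{\beta_1}}\le M$. There are $\delta,C>0$, depending only on $B,T,M,\beta_1,\beta_2$, and a holomorphic map
\[
\Sol:\{g_0\in L^\infty_{\beta_1}:\|g_0-f_0\|_{\beta_1}<2\delta\}\longrightarrow X^T_{\beta_2}
\]
such that $\Sol(g_0)$ is the solution with datum $g_0$, and
\begin{equation}\label{Lip}
\|\Sol(g_0)-f\|_{X^T_{\beta_2}}\le C\|g_0-f_0\|_{\beta_1}.
\end{equation}
On the ball of radius $\delta$ about $f_0$, each Fr\'echet derivative of $\Sol$ is bounded in terms of its order and the same quantities.
\end{Lem}

\begin{proof}
Put $h_0=g_0-f_0$. Then $f+h$ is a solution with datum $g_0$ if and only if
\[
h=\Phi(h):=Sh_0+N(f,h)+N(h,f)+N(h,h).
\]
Choose $\Lambda$ with $\omega(\Lambda)M\le\frac14$, then $R$ with $\omega(\Lambda)e^{\Lambda T}R=\frac18$, and set $\delta=R/4$. For $\tn h,\tn{\tilde h}\le R$, Lemma \ref{LemN} and \eqref{compare} give
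\[
\tn{\Phi(h)}\le\|h_0\|_{\beta_1}+\tfrac38\tn h\le R,\qquad \tn{\Phi(h)-\Phi(\tilde h)}\le\tfrac12\tn{h-\tilde h}.
\]
Hence $\Phi$ has a fixed point $h$ with $\tn h\le2\|h_0\|_{\beta_1}$. By \eqref{compare} this proves \eqref{Lip}.

The iterates $\Phi^n(0)$ are continuous polynomials in $h_0$, and they converge uniformly for $\|h_0\|_{\beta_1}<2\delta$. Their limit is therefore holomorphic. The last assertion follows from \eqref{Lip} and Cauchy's estimates.
\end{proof}

With $f=0$, this lemma gives a solution on $[0,1]$ for every small datum. The scaling by $\mu$ in the next lemma then gives a local solution for every datum in $L^\infty_\beta$.

For $p=(\lambda,a)\in(0,\infty)\times\R^3$, define
\begin{equation}\label{fp}
f^p(t,x,v)=\lambda^{-2-\gamma}f\Big(\lambda t,x+ta,\frac{v+a}{\lambda}\Big),\qquad f_0^p(x,v)=\lambda^{-2-\gamma}f_0\Big(x,\frac{v+a}{\lambda}\Big).
\end{equation}
The spatial variable of the datum is not moved.

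\begin{Lem}\label{LemSym}
Let $f$ be a solution on $[0,T]$ and let $\mu>0$. Then $\mu f^p(\mu t,\mu x,v)$ is a solution on $[0,T/(\lambda\mu)]$ with datum $\mu f_0^p(\mu x,v)$. Moreover,
\begin{align}
(f^p)^\sharp(t,y,v)&=\lambda^{-2-\gamma}f^\sharp\Big(\lambda t,y,\frac{v+a}{\lambda}\Big),\label{symF}\\
G(\lambda t,x+ta,y)&=\lambda^{2+\gamma}f^p\Big(t,x,\frac{x-y}{t}\Big).\label{symG}
\end{align}
\end{Lem}

\begin{proof}
The identities \eqref{symF} and \eqref{symG} follow by substitution. Put $w=(v+a)/\lambda$. The rule \eqref{rule} commutes with this change of velocity. Also $B(v-v_*,\sigma)=\lambda^\gamma B(w-w_*,\sigma)$ and $dv_*=\lambda^3dw_*$. Hence
\[
Q(f^p,f^p)^\sharp(t,y,v)=\lambda^{-1-\gamma}Q(f,f)^\sharp(\lambda t,y,w).
\]
Together with \eqref{symF}, this shows that $f^p$ satisfies \eqref{sharp}. It also has a Gaussian bound, with a smaller exponent. The statement for general $\mu$ holds because $Q$ is quadratic and does not act on $(t,x)$.
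\end{proof}

Let $p_0=(1,0)$, and let $P(r_0)=\{(\lambda,a)\in\C^4:|\lambda-1|<r_0,\ |a_i|<r_0\}$. Under $(A)$, formula \eqref{fp} also defines $f_0^p$ for complex $p$ close to $p_0$, with the principal branch of $\lambda^{-2-\gamma}$.

\begin{Lem}\label{LemD}
Let $0<\beta_1<\beta$. There is $r_0\in(0,1/4)$, independent of $M$, such that the following holds.

\smallskip\noindent
$(i)$ Under $(A)$, the map $p\mapsto f_0^p$ is holomorphic from $P(r_0)$ to $L^\infty_{\beta_1}$, with norm at most $CM$.

\smallskip\noindent
$(ii)$ Under $(B_m)$ with $m\ge1$, it is of class $C^{m-1,1}$ from $P(r_0)\cap\R^4$ to $L^\infty_{\beta_1}$, with norm at most $CM$.

\smallskip\noindent
In both cases $\|f_0^p-f_0\|_{\beta_1}\le CM|p-p_0|$, after decreasing $r_0$.
\end{Lem}

\begin{proof}
For $v\in\R^3$ and $p\in P(r_0)$, the point $w=(v+a)/\lambda$ satisfies $|w-v|\le4r_0\jap v$. Therefore
\[
|\im w|\le4r_0\jap v,\qquad \jap{\re w}\ge(1-4r_0)\jap v .
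\]
Choose $r_0$ so small that $\beta(1-4r_0)^2>\beta_1$ and, in case (i), $4r_0<r(1-4r_0)$. Then $w\in\Omega_r$ in case (i). In both cases, for every $n$,
\begin{equation}\label{absorb}
\jap{|w|}^ne^{-\beta|\re w|^2}\le C_ne^{-\beta_1|v|^2}.
\end{equation}

In case (i), $f_0^p(x,v)$ is holomorphic in $p$ for fixed $(x,v)$, and it is bounded by $CMe^{-\beta_1|v|^2}$. By Cauchy's estimates, its Taylor series converges in $L^\infty_{\beta_1}$.

In case (ii), a derivative of order $n\le m$ in $p$ is a finite sum of terms $c(\lambda)w^{\alpha'}(\pa_v^\alpha f_0)(x,w)$, with $c$ smooth and $|\alpha|,|\alpha'|\le n$. By \eqref{absorb}, the functions $p\mapsto e^{\beta_1|v|^2}f_0^p(x,v)$ are bounded in $C^{m-1,1}$, uniformly for a.e.\ $x$ and all $v$. Taylor's formula then gives (ii). The last assertion follows from the bound on the first derivatives in $p$.
\end{proof}

\section{Regularity}\label{Sec3}

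The following lemma turns regularity in the parameter $p$ into regularity of $G$ in $(t,x)$. It is proved by duality, since $f$ has no classical derivatives.

\begin{Lem}\label{LemT}
Let $0<T\le\infty$, $0<r_0<1/4$ and $f\in L^\infty((0,T)\times\R^6)$. Let $W(t,x,v)$ be positive and continuous, and let $Z$ be the Banach space with norm $\|h/W\|_{L^\infty((0,T)\times\R^6)}$. Suppose that $g^p\in Z$ is a family such that, for each real $p\in P(r_0)$,
\begin{equation}\label{agree}
g^p=f^p\quad\text{a.e.\ on }\{0<t<\min(T,T/\lambda)\}.
\end{equation}
Put $\widetilde W(t,x,y)=W(t,x,(x-y)/t)$.

\smallskip\noindent
$(i)$ If $p\mapsto g^p$ is holomorphic on $P(r_0)$ and $\|g^p\|_Z\le A$, then for every $k$ the distribution $\pa^kG$ is a function, and
\[
|\pa^kG|\le4A\,k!\,(r_0t)^{-|k|}\,\widetilde W\quad\text{a.e.}
\]

\noindent
$(ii)$ If $p\mapsto g^p$ has $C^{m-1,1}$ norm at most $A$ on $P(r_0)\cap\R^4$, then $|\pa^kG|\le C_mA\,t^{-|k|}\widetilde W$ a.e.\ for $|k|\le m$.
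\end{Lem}

\begin{proof}
Fix $\chi\in C_c^\infty((0,T)\times\R^6)$. For real $p$ close to $p_0$, put
\[
I(p)=\iiint G(\lambda t,x+ta,y)\,\chi(t,x,y)\,dtdxdy .
\]
The change of variables $(t,x)\mapsto(\lambda t,x+ta)$ moves $p$ onto $\chi$. Hence $I$ is smooth near $p_0$, and each of its derivatives at $p_0$ depends continuously on $G\in L^1_{\rm loc}$. For smooth $G$, the chain rule gives
\begin{equation}\label{derI}
\pa_\lambda^j\pa_a^\alpha I(p_0)=\big\langle t^{|k|}\pa^kG,\chi\big\rangle,\qquad k=(j,\alpha).
\end{equation}
By approximation, \eqref{derI} holds for our $G$ in the sense of distributions.

By \eqref{symG} and \eqref{agree}, for real $p$ near $p_0$ the function $I$ coincides with
\[
J(p)=\lambda^{2+\gamma}\iiint g^p\Big(t,x,\frac{x-y}{t}\Big)\chi(t,x,y)\,dtdxdy .
\]
The neighborhood on which $I=J$ may depend on $\chi$, but the domain of $J$ does not.

In case (i), $J$ is holomorphic on $P(r_0)$ and $|J|\le4A\|\widetilde W\chi\|_{L^1}$. Cauchy's estimates and \eqref{derI} yield
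\[
\big|\big\langle t^{|k|}\pa^kG,\chi\big\rangle\big|\le4A\,k!\,r_0^{-|k|}\|\widetilde W\chi\|_{L^1}.
\]
Since $\chi$ is arbitrary, (i) follows from the duality between $L^1$ and $L^\infty$.

In case (ii), the $C^{m-1,1}$ norm of $J$ is at most $C_mA\|\widetilde W\chi\|_{L^1}$. As $J=I$ is smooth near $p_0$, its derivatives of order at most $m$ at $p_0$ obey the same bound. We conclude by duality as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The proof has four steps.

\smallskip\noindent{\bf Step 1. Estimates on $G$.}
Fix $\beta_1\in(\beta',\beta)$ and apply Lemma \ref{LemS} with $\beta_2=\beta'$. By Lemma \ref{LemD}, we can choose $r_0$, depending only on the quantities in the statement, so that $\|f_0^p-f_0\|_{\beta_1}<\delta$ for $p\in P(r_0)$. Under $(B_m)$ we consider only real $p$. Define
\[
g^p=\Sol(f_0^p)\in X^T_{\beta'} .
\]
Under $(A)$, this family is holomorphic and bounded on $P(r_0)$. Under $(B_m)$, it is bounded in $C^{m-1,1}$, by the chain rule and the bounds on the derivatives of $\Sol$.

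For real $p$, both $g^p$ and $f^p$ are solutions with datum $f_0^p$, by Lemma \ref{LemSym}. Lemma \ref{LemU} therefore gives \eqref{agree}. Lemma \ref{LemT} with $W=e^{-\beta'|v|^2}$ now proves \eqref{estG} almost everywhere, for all $k$ under $(A)$ and for $|k|\le m$ under $(B_m)$.

\smallskip\noindent{\bf Step 2. The analytic representative.}
Assume $(A)$. We apply Fubini's theorem to a countable dense family of test functions in $(t,x)$. It shows that, for a.e.\ $y$, all distributional derivatives of $G(\cdot,\cdot,y)$ are functions satisfying \eqref{estG}. For such $y$, the mollifications of $G(\cdot,\cdot,y)$ in $(t,x)$ converge everywhere to a smooth representative. We replace $G$ by this limit, and we set $G=0$ for the remaining $y$.

The new function is jointly measurable and satisfies \eqref{estG} everywhere. By Taylor's formula it is real analytic in $(t,x)$. Furthermore, for \emph{every} $t\in(0,T)$,
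\begin{equation}\label{everyt}
f^\sharp(t,y,v)=G(t,y+tv,y)\quad\text{for a.e. }(y,v).
\end{equation}
Indeed, \eqref{everyt} holds for a.e.\ $t$, and both sides are continuous in $t$ with values in $L^1_{\rm loc}(\R^6)$.

\smallskip\noindent{\bf Step 3. The moments.}
Let $d$ be the degree of $\varphi$, and put $\psi(t,x,y)=t^{-3}\varphi((x-y)/t)$. Cauchy's estimates on the polydisc of radius $t/2$ about $(t,x)$ give
\[
|\pa^k\psi|\le C_\varphi\, k!\,(2/t)^{|k|}\,t^{-3}\Big\langle\frac{x-y}{t}\Big\rangle^d .
\]
A multi-index $k$ can be written as $k_1+k_2$ in at most $2^{|k|}$ ways, and $\binom{k}{k_1}k_1!\,k_2!=k!$. Hence \eqref{estG} and the Leibniz rule imply
\[
|\pa^k(G\psi)|\le C_\varphi C^{|k|}k!\,t^{-|k|}\,t^{-3}\Big\langle\frac{x-y}{t}\Big\rangle^d\exp\Big(-\beta'\frac{|x-y|^2}{t^2}\Big).
\]
Integrating in $y$ and using \eqref{moment}, we obtain \eqref{estM}. Under $(B_m)$ the same computation holds in distributions for $|k|\le m$. This proves (2).

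For the last assertion of (1), let $f\ge0$. Then $Q^+(f,f)\ge0$ and $\nu[f]\le C\jap v$, so \eqref{sharp} gives $f^\sharp(t)\ge e^{-Ct\jap v}f_0$. By continuity in $(t,x)$, for a.e.\ $y$ and all $(t,x)$,
\[
G(t,x,y)\ge e^{-Ct\jap{(x-y)/t}}f_0\Big(y,\frac{x-y}{t}\Big).
\]
For a nonzero datum \eqref{Max}, the right-hand side is positive on the set $\{y:\rho_0(y)>0\}$, which has positive measure. Thus $\rho(t,x)>0$, and (1) is proved.

\smallskip\noindent{\bf Step 4. Estimates uniform in time.}
Let $-2<\gamma\le1$ and $\beta_1=\beta/2$. Let $Z$ be the space of Lemma \ref{LemT} with $T=\infty$ and
\[
W(t,x,v)=e^{-\beta_1(|x-tv|^2+|v|^2)} .
\]
We use the bilinear estimate of Illner and Shinbrot \cite{IS}, whose proof we recall. The conservation laws give $W(v')W(v_*')=W(v)W(v_*)$ at each $(t,x)$. Also $\int_0^\infty e^{-\beta_1|y+sz|^2}ds\le C/|z|$. Therefore
\begin{align*}
|N(g,h)^\sharp(t,y,v)|&\le2b_0\|g\|_Z\|h\|_Z\,e^{-\beta_1(|y|^2+|v|^2)}\\
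&\qquad\times\int_{\R^3}|v-v_*|^\gamma e^{-\beta_1|v_*|^2}\int_0^\infty e^{-\beta_1|y+s(v-v_*)|^2}ds\,dv_*\\
&\le C\|g\|_Z\|h\|_Z\,e^{-\beta_1(|y|^2+|v|^2)}\int_{\R^3}|v-v_*|^{\gamma-1}e^{-\beta_1|v_*|^2}dv_* .
\end{align*}
The last integral is bounded in $v$, because $-3<\gamma-1\le0$. Thus $\|N(g,h)\|_Z\le C_*\|g\|_Z\|h\|_Z$.

If $\|Sg_0\|_Z<1/(8C_*)$, the map $g\mapsto Sg_0+N(g,g)$ is a contraction on the ball of radius $1/(4C_*)$ in $Z$. As in Lemma \ref{LemS}, its fixed point depends holomorphically on $Sg_0$, and it has norm at most $2\|Sg_0\|_Z$.

The proof of Lemma \ref{LemD} is pointwise in $x$. It shows that $p\mapsto Sf_0^p\in Z$ is holomorphic on $P(r_0)$ with norm at most $C\epsilon$, where $r_0$ does not depend on $\epsilon$. For small $\epsilon$ we thus obtain a holomorphic family of global solutions $g^p$ with $\|g^p\|_Z\le C\epsilon$. Put $f=g^{p_0}$. Lemmas \ref{LemU} and \ref{LemSym} give \eqref{agree}, and Lemma \ref{LemT} yields
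\[
|\pa^kG|\le\epsilon\, C^{|k|+1}k!\,t^{-|k|}\exp\Big(-\beta_1|y|^2-\beta_1\frac{|x-y|^2}{t^2}\Big),\qquad t>0 .
\]
We repeat Steps 2 and 3, using
\[
t^{-3}\int_{\R^3}\Big\langle\frac{x-y}{t}\Big\rangle^d\exp\Big(-\beta_1|y|^2-\beta_1\frac{|x-y|^2}{t^2}\Big)dy\le C_d\min(1,t^{-3}).
\]
This gives \eqref{estV} and completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CoroUC}]
After decreasing $\beta$ and increasing $M$, Theorem \ref{main}(1) applies to both solutions. Recall that a real analytic function on a connected open set vanishes identically if it vanishes on a set of positive measure.

(1) Let $G_f$ and $G_g$ be the analytic representatives associated with $f$ and $g$. By \eqref{everyt}, $G_f(t_0,x,y)=G_g(t_0,x,y)$ for a.e.\ $(x,y)\in E\times\R^3$. For a.e.\ $y$, the analytic function $x\mapsto(G_f-G_g)(t_0,x,y)$ thus vanishes on a set of positive measure, and hence everywhere. By \eqref{everyt} again, $f(t_0)=g(t_0)$. Lemma \ref{LemU} gives $f=g$.

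(2) Under $y=x-tv$ and $y_*=x-tv_*$, the rule \eqref{rule} becomes
\[
y'=\frac{y+y_*}{2}-\frac{|y-y_*|}{2}\sigma,\qquad y_*'=\frac{y+y_*}{2}+\frac{|y-y_*|}{2}\sigma,
\]
which does not involve $(t,x)$. For fixed $(y,y_*,\sigma)$, the function
\[
D(t,x;y,y_*,\sigma)=G(t,x,y')G(t,x,y_*')-G(t,x,y)G(t,x,y_*)
\]
is therefore real analytic in $(t,x)$.

Let $\mathcal Z$ be the measurable set of points $(t,x)$ at which $D=0$ for a.e.\ $(y,y_*,\sigma)$. Up to a null set, it contains every point at which $f(t,x,\cdot)$ is a Maxwellian or zero. Suppose that $\mathcal Z$ has positive measure. By Fubini's theorem, for a.e.\ $(y,y_*,\sigma)$ the function $D$ vanishes at a.e.\ point of $\mathcal Z$, and so it vanishes identically. Then $Q(f,f)=0$ a.e., and \eqref{mild} gives $f=Sf_0$.
\end{proof}

\section{Singularities and optimality}\label{Sec4}

\begin{proof}[Proof of Theorem \ref{opt}(1)]
Choose $\beta$ and $M$ so that $(A)$ holds and $\|f\|_{X^T_\beta}\le M$. By Lemma \ref{LemU}, $f$ is invariant under translations in $(x_2,x_3)$. Hence $f^\sharp(t,y,v)=F(t,y_1,v)$ a.e.\ for a Borel function $F$.

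\smallskip\noindent{\bf Step 1. Analyticity.}
The datum satisfies $f_0(\mu x,v)=f_0(x,v)$ for $\mu>0$, so we can also use the parameter $\mu$ of Lemma \ref{LemSym}. Put $q=(\lambda,a,\mu)$ and $q_0=(1,0,1)$. By Lemmas \ref{LemS} and \ref{LemD}, the map $q\mapsto\Sol(\mu f_0^p)$ is holomorphic near $q_0$. Hence there are $r_1>0$ and Borel functions $c_n$, $n\in\mathbb N^5$, with $|c_n|\le Cr_1^{-|n|}$ everywhere, such that
\[
\mu^{-1}\lambda^{2+\gamma}\,\Sol(\mu f_0^p)^\sharp=\sum_nc_n\,(q-q_0)^n .
\]

Fix $T_1<T$, and let $U\subset\R^5$ be a small neighborhood of $q_0$ on which $\lambda\mu T_1<T$. By Lemmas \ref{LemU} and \ref{LemSym}, for each $q\in U$,
\begin{equation}\label{series}
F\Big(\mu\lambda t,\mu y_1,\frac{v+a}{\lambda}\Big)=\sum_nc_n(t,y,v)(q-q_0)^n
\end{equation}
for a.e.\ $(t,y,v)$ with $t<T_1$. By Fubini's theorem, for a.e.\ such $(t,y,v)$ the identity \eqref{series} holds for a.e.\ $q\in U$.

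If $y_1\ne0$, the map $q\mapsto(t',y_1',v')=(\mu\lambda t,\mu y_1,(v+a)/\lambda)$ has the real analytic inverse
\[
\mu=\frac{y_1'}{y_1},\qquad \lambda=\frac{t'y_1}{t\,y_1'},\qquad a=\lambda v'-v .
\]
The image of $U$ contains a ball about $(t,y_1,v)$, whose radius is bounded below on compact subsets of $\{0<t<T_1,\ y_1\ne0\}$. On this ball, \eqref{series} shows that $F$ agrees a.e.\ with a real analytic function.

The admissible centers are dense, so these balls cover $\{0<t<T_1,\ y_1\ne0\}$. The local representatives agree on overlaps, by continuity. Letting $T_1\to T$, we conclude that $f(t,x_1,v)=F(t,x_1-tv_1,v)$ has a real analytic representative off $\Sigma=\{x_1=tv_1\}$. We use this representative and set $f=0$ on $\Sigma$. Then $|f|\le Me^{-\beta|v|^2}$ everywhere.

\smallskip\noindent{\bf Step 2. The jump.}
With $z=v-v_*$,
\[
Q^+(f,f)(t,x_1,v)=\iint B(z,\sigma)\,f\Big(t,x_1,v-\frac{z+|z|\sigma}{2}\Big)f\Big(t,x_1,v-\frac{z-|z|\sigma}{2}\Big)\,d\sigma dz .
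\]
Fix $(t,x_1,v)$ with $0<t<T$, and fix $z\ne0$. One of the two arguments lies on $\Sigma$ only if $\sigma_1$ takes one of at most two values. Hence the integrand is continuous at $(t,x_1,v)$ for a.e.\ $(z,\sigma)$. It is bounded by $M^2B(z,\sigma)e^{-\beta|v-z|^2}$. By dominated convergence, $Q^+(f,f)$ is continuous on all of $(0,T)\times\R\times\R^3$. The same is true of $\nu[f]$. Both functions are bounded when $v$ is bounded.

For $y_1\ne0$, both sides of \eqref{sharp} are now continuous, so \eqref{sharp} holds at every such point. It is a linear ordinary differential equation in $t$. For $\pm y_1>0$ its solution is
\[
F(t,y_1,v)=f_\pm(v)\,e^{-\int_0^t\nu[f]^\sharp d\tau}+\int_0^te^{-\int_s^t\nu[f]^\sharp d\tau}\,Q^+(f,f)^\sharp(s,y_1,v)\,ds,
\]
where $\nu[f]^\sharp=\nu[f](\tau,y_1+\tau v_1,v)$. Apart from the factor $f_\pm(v)$, all the terms are continuous across $y_1=0$. Letting $y_1\to0^\pm$ and subtracting, we obtain \eqref{jump}.

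\smallskip\noindent{\bf Step 3. The rate as $t\to0$.}
Lemma \ref{LemQ} gives $|f-Sf_0|\le Ct\jap ve^{-\beta|v|^2}$. Therefore, uniformly in $\xi\in\R$,
\[
\rho(t,t\xi)\longrightarrow\rho_*(\xi):=\int_{v_1>\xi}f_-\,dv+\int_{v_1<\xi}f_+\,dv\qquad\text{as }t\to0 .
\]
The function $\rho_*$ is smooth and bounded, and it tends to $\int f_\pm\,dv$ as $\xi\to\pm\infty$. If these limits differ, $\rho_*$ is not a polynomial.

Let $\Delta_\ell$ denote the forward difference with step $\ell$. For each $n$ there are then $\xi$ and $\ell>0$ with $\Delta_\ell^n\rho_*(\xi)\ne0$. Since
\[
\big|\Delta_\ell^n[\rho(t,t\,\cdot)](\xi)\big|\le(\ell t)^n\|\pa_{x_1}^n\rho(t)\|_{L^\infty},
\]
the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(2)]
We perturb the datum by oscillations that free transport focuses at time $t_0$, and we apply Baire's theorem.

\smallskip\noindent{\bf Step 1. The density at time $t_0$.}
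Let $Y$ be the real Banach space with norm $\|f_0\|_Y=\max_{|\alpha|\le m}\|\pa_v^\alpha f_0\|_\beta$, and let
\[
K=\{f_0\in Y:f_0\ge0,\ \|f_0\|_Y\le\epsilon\}.
\]
This is a complete metric space. Apply Lemma \ref{LemS} at the zero solution, with $T=t_0+1$, $\beta_1=\beta$ and $\beta_2=\beta/2$. For $\epsilon<\delta$, the map $\Sol$ is Lipschitz on $K$ with respect to $\|\cdot\|_\beta$, with a constant independent of $\epsilon$. Also $\|\Sol(f_0)\|_{X^T_{\beta/2}}\le C\epsilon$.

Let $R(f_0)\in L^\infty(\R^3)$ be the density of $\Sol(f_0)$ at time $t_0$. By \eqref{mild} and Lemma \ref{LemQ},
\begin{equation}\label{R}
\begin{gathered}
R(f_0)(x)=\int f_0(x-t_0v,v)\,dv+R_1(f_0)(x),\\
\|R_1(f_0)-R_1(g_0)\|_{L^\infty}\le C_1\epsilon\|f_0-g_0\|_\beta\qquad(f_0,g_0\in K),
\end{gathered}
\end{equation}
where $C_1$ does not depend on $\epsilon$. Fix $\phi\in C_c^\infty(\R^3_v)$ with $\phi\ge0$ and $\int\phi\,dv=1$. Take any $\epsilon<\delta$ such that $4C_1\epsilon\|\phi\|_\beta\le1$.

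\smallskip\noindent{\bf Step 2. The category argument.}
Let $\Delta_\ell$ act on the variable $x_1$. For integers $n\ge1$, put
\[
K_n=\big\{f_0\in K:\|\Delta_\ell^{m+1}R(f_0)\|_{L^\infty}\le n\ell^{m+1/n}\ \text{ for all }0<\ell\le1\big\}.
\]
These sets are closed, by \eqref{R}. If $R(f_0)\in C^{m,\vartheta}(\R^3)$ for some $\vartheta>0$, then $f_0\in K_n$ for large $n$. By Baire's theorem, it suffices to show that each $K_n$ has empty interior in $K$.

Suppose that $K_n$ contains a neighborhood in $K$ of some $\bar f_0$. Multiplying $\bar f_0$ by a number slightly less than $1$, we may assume that $\|\bar f_0\|_Y<\epsilon$. For $L\ge\pi$ and $\eta>0$, define
\[
h_L(x,v)=\eta L^{-m}\phi(v)\big(1+\cos(L(x_1+t_0v_1))\big)\ge0 .
\]
Then $\|h_L\|_Y\le C\eta$ uniformly in $L$, and $\|h_L\|_\beta\le2\eta L^{-m}\|\phi\|_\beta$. Fix $\eta$ so small that $\bar f_0+h_L\in K_n$ for all $L\ge\pi$. By \eqref{R},
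\[
R(\bar f_0+h_L)-R(\bar f_0)=\eta L^{-m}\big(1+\cos(Lx_1)\big)+e_L,\qquad \|e_L\|_{L^\infty}\le\tfrac12\eta L^{-m}.
\]

Take $\ell=\pi/L$. Then $\Delta_\ell^{m+1}\cos(Lx_1)=(-2)^{m+1}\cos(Lx_1)$, while $\|\Delta_\ell^{m+1}e_L\|_{L^\infty}\le2^m\eta L^{-m}$. Consequently
\[
2^m\eta L^{-m}\le\big\|\Delta_\ell^{m+1}\big(R(\bar f_0+h_L)-R(\bar f_0)\big)\big\|_{L^\infty}\le2n(\pi/L)^{m+1/n}.
\]
This is impossible for large $L$. Hence the conclusion holds for a residual set of data in $K$.
\end{proof}

\end{document}
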